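\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\er}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Err}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\var}{var}

\title{Sharp Scaling Laws for Trained ResNets\\ via Weak Error Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

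\begin{abstract}
We determine how fast the outputs of a residual network trained by gradient descent approach their infinite-size limit. For depth $L$, block width $M$ and embedding dimension $D$, we prove that the error after a bounded number of steps is at most of order $1/L+D/(LM)+1/\sqrt D$. We also exhibit a learning problem for which this order is attained by every shape. This settles a conjecture of Chaintron, Chizat and Maass, and shows that the best worst-case error with $P$ parameters is of order $P^{-1/5}$. The upper bound needs no gradient clipping, convexity or shape constraint. It has no logarithmic factors and does not depend on the dimension, size or covariance spectrum of the data. It also covers attention blocks with normalised queries, keys and values. Finally, we prove that an ensemble of smaller networks achieves the error $P^{-1/4}$.
\end{abstract}

\section{Introduction}\label{sec intro}

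Anyone who enlarges a neural network has to divide the new parameters between depth and width, and in practice this choice rests on fitted scaling laws \citep{kaplan}. The question takes a mathematical form as soon as training has an infinite-size limit. Which shape brings a network with $P$ parameters closest to that limit, and how close does it get?

For residual networks \citep{he} with two-layer blocks, such a limit was recently constructed by \citet{chizat} and \citet{ccma,ccmb}. It is gradient descent on a neural ODE with Gaussian initial weights, called the Gaussian Mean ODE. Their error bounds match experiments for the hidden states. The outputs, however, were seen to converge much faster, and \citet[Section 1.3]{ccma} conjectured the exact rate.

In this work we prove the conjecture. A finite network departs from the limit by sampling finitely many units, and by compressing the data into finitely many random coordinates. Neither perturbation is small enough in norm to explain the observed rate. We show that both are centred to first order, and that training is smooth enough, in a dimension-free sense, for the outputs to benefit from the resulting cancellation.

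\subsection{Overview of the main results}

We first describe the results informally. Exact statements follow in Section~\ref{sec main}.

\subsubsection*{The conjectured rate}

Consider the network
\[
h^0=Wx\in\er^D,\qquad h^l=h^{l-1}+\frac1{LM}\sum_{j\in\text{layer }l}v_j\,\rho(u_j^\top h^{l-1}),\qquad \hat f(x)=R^\top h^L,
\]
with $L$ layers of $M$ units. Initially the entries of $u_j,v_j$ have variance of order one, and those of $W,R$ have variance of order $1/D$. The learning rates are scaled so that every layer learns features. This is the maximal local update regime of \citet{chizat}. Let $\hat f_k$ be the output after $k$ gradient steps and let $f_k$ be its limit. We show (see Theorem~\ref{thm upper}) that $\hat f_k-f_k$ is at most of order
\begin{equation}\label{eq rate}
\Delta:=\frac1L+\frac D{LM}+\frac1{\sqrt D}\,.
\end{equation}
The constant is the same for all bounded data distributions, in all dimensions. In particular the rate holds when the data dimension far exceeds $D$, so that the embedding $W$ is far from an isometry on the span of the data.

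\subsubsection*{Sharpness and the optimal shape}

No lower bound can hold for every learning problem: without training, for instance, the limit has no depth error. We give one problem, valid for a wide class of activations, whose error is at least $c\min(1,\Delta)$ for all $L,M,D$ (see Theorem~\ref{thm lower}). Under the budget $LMD\le P$ the best worst-case error is therefore of order $P^{-1/5}$. It is reached at $M=D=L^2$.

\subsubsection*{Ensembles}

For smooth losses and symmetrically distributed embeddings, the term $D^{-1/2}$ in \eqref{eq rate} is a centred fluctuation, and the accompanying bias is only $O(1/D)$. Averaging independent networks reduces the fluctuation. With $P$ parameters in total, an ensemble then has error $O(P^{-1/4})$ (see Theorem~\ref{thm ensemble}), which no single network can guarantee.

\subsection{Related work}

\citet{chizat} proved convergence to the Mean ODE in $\er^D$ at the rate $1/L+\sqrt{D/(LM)}$. For a training set of fixed size, \citet{ccma} added the limit $D\to\infty$ at the rate $D^{-1/2}$. This gives $P^{-1/6}$, and they conjectured \eqref{eq rate} for the outputs. For general data and unclipped gradients, \citet{ccmb} obtained, up to logarithmic factors,
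\[
\frac1L+\sqrt{\frac D{LM}}+\min_{0\le r\le D}\Big\{\Big(\sum_{i>r}\lambda_i\Big)^{1/2}+\sqrt{\frac rD}\Big\},
\]
where $\lambda_i$ are the eigenvalues of a covariance operator of the task. The last term is of order one for isotropic inputs in dimension at least $2D$. They restate the improvement of the second term as their Conjecture~1, and conjecture that the third can be replaced by $D^{-1/2}$ for any spectrum. Theorem~\ref{thm upper} makes both improvements.

The closest result is that of \citet{gr}. They prove the bound $1/L+(LM)^{-1/2}+D/(LM)$ for the distance to the Mean ODE in $\er^D$, with clipped gradients, a convex loss and $D\lesssim\min(M,LM^{2/3})$. Their initial weights are Gaussian or, at the price of a logarithm, have a Stein kernel. They point out informally that this can be combined with \citet{ccma} on a fixed training set. Their tail bounds are stronger than ours and their condition on the readout is weaker. Our work removes the clipping, convexity, shape and Stein kernel conditions. It also supplies the spectrum-free embedding error, the lower bound for all shapes, and the ensemble rate. That the factor $D$ in $D/(LM)$ cannot be reduced was already noted in \citet[Section 3.3.1]{ccmb}.

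Several of our tools have precedents. \citet{gr} close their induction on projections of the error. Layers are grouped into blocks in \citet{ccmb}, and coordinates are replaced one at a time in \citet{ccma,ccmb}. Smooth functionals of an empirical measure are known to converge at dimension-free rates; see \citet{cst} and, for neural ODEs, \citet{jss}. We apply this principle to the rows of the embedding. A bias of order one over the width was derived formally for related models by \citet{bp}. For Transformers, \citet{bcp} derive limits formally, and \citet{barboni} leave open a mean-field limit in which the embedding dimension grows with the number of heads. Example~\ref{ex attention} provides one for a class of attention blocks.

We do not treat ReLU, normalisation of the residual stream, or a number of training steps that grows with the network.

\subsection{Examples of architectures}

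We allow an input to consist of $S$ tokens and a unit to have $n$ channels, so that $\rho$ maps $\er^{n\times S}$ to itself. The numbers $n$ and $S$ are fixed.

\begin{example}[Two-layer perceptron blocks]
Take $n=S=1$ and let $\rho$ be $\tanh$, GELU, softplus or the identity. This is the setting of the conjecture.
\end{example}

\begin{example}[Attention blocks]\label{ex attention}
Split the $n$ channels into queries, keys and values, and normalise each by $y\mapsto y/\sqrt{1+|y|^2}$. Let $\rho$ return the output of softmax attention, with any fixed mask, padded with zeros. All derivatives of $\rho$ are bounded. A unit is now an attention head and $M$ is the number of heads per layer. Further channels can hold perceptron units acting in parallel.
\end{example}

\section{Main results}\label{sec main}

\subsection{Statement of problem}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product, and $\|\cdot\|_m$ for the $L^m$ norm of a random variable. A data point $z$ has law $\mu$. It carries an input $x\in\er^{d_{\rm in}\times S}$ and a differentiable loss $\ell_z:\er^{d_{\rm out}\times S}\to\er$, both measurable in $z$. The law $\mu$ may be an empirical or a population measure.

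There are $N:=LM$ units, and unit $j$ lies in layer $l(j)$. A unit has initial weights $u,v\in\er^{D\times n}$ and learned increments $\alpha,\beta\in\er^{D\times n}$. Let $\mathsf A^l$ denote the average over the units of layer $l$. At each training step and for each $z$, the forward and backward passes are
\begin{equation}\label{eq passes}
\left\{
\begin{aligned}
h^0&=Wx, & h^l&=h^{l-1}+\tfrac1L\mathsf A^l\big[(v+\beta)\rho(p)\big], & p&=(u+\alpha)^\top h^{l-1},\\
b^L&=Rr, & b^{l-1}&=b^l+\tfrac1L\mathsf A^l\big[(u+\alpha)(\rho'(p)^*q)\big], & q&=(v+\beta)^\top b^l,
\end{aligned}
\right.
\end{equation}
with output $f=R^\top h^L$ and residual $r=\nabla\ell_z(f)$. Here $\rho'(p)^*$ is the adjoint of the derivative. Starting from $\alpha_0=\beta_0=0$, the parameters are updated by
\begin{equation}\label{eq updates}
\left\{
\begin{aligned}
\alpha_{k+1}&=\alpha_k-\eta\int h_k^{l-1}(\rho'(p_k)^*q_k)^\top d\mu, &\quad \beta_{k+1}&=\beta_k-\eta\int b_k^l\,\rho(p_k)^\top d\mu,\\
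W_{k+1}&=W_k-\eta\int b_k^0\,x^\top d\mu, & R_{k+1}&=R_k-\eta\int h_k^L\,r_k^\top d\mu.
\end{aligned}
\right.
\end{equation}
This is gradient descent on $\int\ell_z(f)\,d\mu$, with step size $\eta N$ for the units and $\eta$ for the embeddings. We run $K$ steps.

The initial embeddings are $W_0=\Gamma W_*$ and $R_0=\Gamma R_*$. The matrix $\Gamma\in\er^{D\times d}$ is random, while $W_*\in\er^{d\times d_{\rm in}}$ and $R_*\in\er^{d\times d_{\rm out}}$ are deterministic. Independent embeddings are obtained when $W_*$ and $R_*$ occupy disjoint rows, and tied embeddings when $W_*=R_*$.

Replacing $\mathsf A^l$ by the expectation over $(u,v)$ gives the \emph{averaged system}. In it $h,b,W,R$ are deterministic given $W_0,R_0$, and in each layer $\alpha,\beta,p,q$ are functions of $(u,v)$. We compare four outputs:
\begin{enumerate}[a)]
\item $\hat f_k$, of the finite network;
\item $f_k^{L,D}$, of the averaged system with the same $W_0,R_0$ and the same law of $(u,v)$;
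\item $f_k^L$, of the averaged system in dimension $d$ with $W_0=W_*$, $R_0=R_*$, and with independent centred Gaussian entries of variances $\sigma_u^2,\sigma_v^2$ in $u,v$;
\item $f_k$, of the continuous-depth version of c), in which for $s\in[0,1]$
\[
\partial_sh=\EE[(v+\beta)\rho(p)],\qquad -\partial_sb=\EE[(u+\alpha)(\rho'(p)^*q)].
\]
\end{enumerate}
System d) is the Gaussian Mean ODE of \citet{ccmb}. It does not depend on $L,M,D$.

\subsection{Assumptions and theorems}

\begin{assumption}\label{as main}
For some $B\ge2$ the following hold.
\begin{enumerate}[i)]
\item The numbers $K,n,S,\eta,\sigma_u,\sigma_v,\|W_*\|_\op,|R_*|$ and $\sup_z|x|$ lie in $[0,B]$.
\item For all $z$, the map $\nabla\ell_z$ is $B$-Lipschitz and $|\nabla\ell_z(0)|\le B$.
\item $\rho\in C^4$, $|\rho(0)|\le B$, and the derivatives of $\rho$ of orders $1$ to $4$ are bounded by $B$.
\item The entries of $u_j$, $v_j$ and $\Gamma$ are all independent. They have the form $\sigma_uX$, $\sigma_vX$ and $D^{-1/2}X$ respectively, with $\EE X=0$, $\EE X^2=1$ and $\EE e^{X^2/B^2}\le2$. The pairs $(u_j,v_j)$ are identically distributed.
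\end{enumerate}
\end{assumption}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $B$ and, where one appears, on the moment order $m$. They never depend on $L,M,D,d,d_{\rm in},d_{\rm out}$ or $\mu$. Let
\[
\Err(L,M,D):=\EE\Big[1\wedge\max_{k\le K}\|\hat f_k-f_k\|_{L^2(\mu)}\Big].
\]

\begin{theorem}[Upper bound]\label{thm upper}
Let Assumption~\ref{as main} hold. If $D\le LM$, there is an event $G$ with $\PP(G^c)\le Ce^{-c\sqrt D}$ such that for all $2\le m<\infty$ and $k\le K$
\[
\big\|(\hat f_k-f_k)\1_G\big\|_{L^m(\PP\otimes\mu)}\le C\Big(\frac1L+\frac D{LM}+\frac1{\sqrt D}\Big).
\]
With $f_k^L$ in place of $f_k$, the term $1/L$ can be omitted. Moreover, $\Err(L,M,D)\le C\Delta$ for all $L,M,D\ge1$.
\end{theorem}

The proof is outlined in Section~\ref{sec outline} and completed in Section~\ref{sec conclusion}. It is unchanged if the four learning rates in \eqref{eq updates} differ, or if the loss depends on $k$. Frozen embeddings and any fixed sequence of mini-batches are thus covered. Test inputs can be included in $\mu$ with zero loss.

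\begin{theorem}[Lower bound]\label{thm lower}
Let $n=S=d=d_{\rm in}=d_{\rm out}=1$ and $K\ge2$. Take the single input $x=1$, the loss $\frac12(f-1)^2$, $W_*=1$, $R_*=0$, $\sigma_u=\sigma_v=1$ and Gaussian initialisation. Let $\rho$ satisfy Assumption~\ref{as main} iii) and be non-decreasing and non-constant, with $\rho(0)=0$. Then for every sufficiently small $\eta>0$ there is $c=c(\rho,\eta)>0$ such that
\[
\Err(L,M,D)\ge c\min(1,\Delta)\qquad\text{for all }L,M,D\ge1.
\]
\end{theorem}

We prove Theorem~\ref{thm lower} in Section~\ref{sec lower}.

\subsection{Parameter budget and ensembles}

\begin{corollary}\label{cor budget}
Under Assumption~\ref{as main}, $\min_{LMD\le P}\Err(L,M,D)\le CP^{-1/5}$ for all $P\ge1$. For the problem in Theorem~\ref{thm lower} this minimum is at least $cP^{-1/5}$.
\end{corollary}

\begin{proof}
The shape $L=\lfloor P^{1/5}\rfloor$, $M=D=L^2$ has $\Delta=3/L$. Conversely, $LMD\le P$ gives $\Delta\ge D^2/P+D^{-1/2}\ge P^{-1/5}$.
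\end{proof}

\begin{theorem}[Ensembles]\label{thm ensemble}
Let Assumption~\ref{as main} hold. Assume also that $\rho,\ell_z\in C^5$ have derivatives of orders $2$ to $5$ bounded by $B$, and that the entries of $\Gamma$ are symmetrically distributed. Let $\bar f_k$ be the mean output of $Q$ independently initialised and separately trained networks of shape $(L,M,D)$. Then
\[
\EE\Big[1\wedge\max_{k\le K}\|\bar f_k-f_k\|_{L^2(\mu)}\Big]\le C\Big(\frac1L+\frac D{LM}+\frac1D+\frac1{\sqrt{QD}}+Qe^{-c\sqrt D}\Big).
\]
For $Q=L=M=D=\lfloor P^{1/4}\rfloor$ we have $QLMD\le P$, and the bound is $CP^{-1/4}$.
\end{theorem}

This is proved together with Theorem~\ref{thm upper} in Section~\ref{sec conclusion}.

\section{Proofs}

\subsection{Outline of proof of Theorem~\ref{thm upper}}\label{sec outline}

We split the error into a sampling, an embedding and a depth error:
\begin{equation}\label{eq split}
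\hat f_k-f_k=(\hat f_k-f_k^{L,D})+(f_k^{L,D}-f_k^L)+(f_k^L-f_k).
\end{equation}
For the first term, put $\eps^2=\max(D/N,N^{-1/2})$. We show that the hidden error has norm of order $\eps$, while its projection on any deterministic direction has order $\eps^2$. The obstacle is that $\rho'(p)^*q$ is not Lipschitz in $p$, which is the usual reason for clipping. We overcome it by proving that the error cannot concentrate on the few units where $q$ is large.

For the second term, we insert the rows of $\Gamma$ one at a time, each in exchange for a copy of $D^{-1/2}I_d$. The two have the same mean effect to second order, so the total change is a martingale plus a small remainder. The third term is the error of an Euler scheme.

We use two standard facts throughout. By sub-Gaussianity \citep[Chapter 2]{vershynin} and duality, for deterministic $a$ and any random matrix $X$,
\begin{equation}\label{eq subg}
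\|u^\top a\|_m\le C|a|,\qquad |\EE[uX]|\le C\|X\|_2,\qquad \|u\|_m\le C\sqrt D,
\end{equation}
and likewise for $v$. For martingale differences $X_i$ in a Hilbert space and $m\ge2$, Burkholder's inequality \citep[see][]{pinelis} gives
\begin{equation}\label{eq burk}
\big\|\max_i|X_1+\dots+X_i|\big\|_m\le C\Big(\sum_i\|X_i\|_m^2\Big)^{1/2}.
\end{equation}

The size of $W_0x$ cannot be bounded uniformly in $x$ and in the dimensions. We therefore call a function $\Lambda(z)\ge1$ an \emph{envelope} if $\int e^{\Lambda^2/C}d\mu\le4$ for a constant $C$ depending only on $B$. All $\mu$-moments of an envelope are bounded by constants. For the random embeddings we set
\begin{equation}\label{eq envelope}
\Lambda(z)^2:=1+|W_0x|^2+|R_0|^2,\qquad G_0:=\Big\{\int e^{\Lambda^2/C_0}d\mu\le4\Big\}.
\end{equation}
Let $\gamma_i$ be the rows of $\sqrt D\,\Gamma$. Then $D\Lambda^2$ is the sum of the independent variables $1+|\gamma_iW_*x|^2+|\gamma_iR_*|^2$, whose sub-exponential norms are at most $C$. For $C_0$ large, Jensen's inequality gives $\EE(\int e^{\Lambda^2/C_0}d\mu)^D\le2^D$. Hence $\PP(G_0^c)\le2^{-D}$.

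\subsection{The sampling error}\label{sec sampling}

In this section $W_0,R_0$ are deterministic, $|W_0x|+|R_0|\le\Lambda(z)$ for an envelope $\Lambda$, and $D\le N$. Thus $\eps^2=\max(D/N,N^{-1/2})\le1$.

\begin{proposition}\label{prop sampling}
There is an event $G_1$, determined by $(u_j,v_j)_{j\le N}$, with $\PP(G_1^c)\le Ce^{-c\sqrt N}$ and
\[
\big\|(\hat f_k-f_k^{L,D})(z)\1_{G_1}\big\|_m\le C\Lambda(z)^C\eps^2\qquad\text{for all $z$, $m<\infty$ and $k\le K$.}
\]
\end{proposition}

Hats refer to the finite network, plain symbols to the averaged system, and $\delta X:=\hat X-X$. In particular $\alpha_j,\beta_j,p_j,q_j$ are the functions of the averaged system in layer $l(j)$, evaluated at $(u_j,v_j)$. They are independent over $j$, and Lemma~\ref{lem regularity}~i) bounds all their moments.

Write $\av_j:=\frac1N\sum_j$. For a family $e=(e_j)_{j\le N}$ and $\kappa\in(0,\frac12]$ let
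\[
[e]_m:=(\av_j|e_j|^m)^{1/m},\qquad [e]_{(\kappa)}:=\inf\big\{[e']_{2+\kappa}+\eps^{-\kappa}[e'']_2:\ |e_j|\le|e_j'|+|e_j''|\big\}.
\]
The second expression is a norm. It dominates $[e]_2$ and is non-decreasing in $\kappa$ and in each $|e_j|$. For a path $y=(y^l)_{0\le l\le L}$, let $y^{(j)}:=y^{l(j)-1}$ be the value read by unit $j$, and let $\var(y):=|y^0|+\sum_l|y^l-y^{l-1}|$. Finally, define
\[
(T_{\alpha,\beta}e)_j:=\frac1N\sum_{i:\,l(i)<l(j)}(u_j+\alpha_j)^\top(v_i+\beta_i)e_i,\qquad T:=T_{0,0}.
\]

\begin{lemma}\label{lem event}
There is an event $G_1$ with $\PP(G_1^c)\le Ce^{-c\sqrt N}$ on which the following hold for all families and paths. They also hold after exchanging $u$ with $v$ and reversing the layers.
\begin{enumerate}[i)]
\item $|\av_jv_je_j|\le C[e]_2$.
\item $[Te]_{(1/2)}\le C[e]_2$ and $[(u_j^\top y^{(j)})_j]_{(1/2)}\le C\var(y)$.
\item If $[\alpha]_2+[\beta]_2\le A$, then $[T_{\alpha,\beta}e]_2\le C_A[e]_2$. If in addition $|e_j|\le B|(T_{\alpha,\beta}e)_j|+|e_j'|$ for all $j$, then $[e]_2\le C_A[e']_2$. Here $C_A$ depends only on $A$ and $B$.
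\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app matrices}.

\begin{lemma}\label{lem apriori}
On $G_1$, at every step $k\le K$ and for every $z$,
\[
[\hat\alpha]_2+[\hat\beta]_2+|\hat W-W_0|+|\hat R|\le C,\qquad \max_l(|\hat h^l|+|\hat b^l|)+[\hat p]_2+[\hat q]_2+|\hat r|\le C\Lambda(z).
\]
\end{lemma}

\begin{proof}
The first bound holds at $k=0$. Suppose it holds at step $k$. We have
\[
\hat p_j=(u_j+\hat\alpha_j)^\top\hat h^0+(T_{\hat\alpha,\hat\beta}\rho(\hat p))_j,\qquad |\rho(\hat p_j)|\le B+B|\hat p_j|.
\]
Lemma~\ref{lem event} ii) and iii) bound $[\rho(\hat p)]_2$ and $[\hat p]_2$ by $C\Lambda$. Part i) then bounds $\hat h^l$, and hence $\hat r$. The backward pass is treated in the same way, since $|\rho'(\hat p_j)^*\hat q_j|\le B|\hat q_j|$. Each update in \eqref{eq updates} then has norm at most $C\int\Lambda^2d\mu$, which gives the first bound at step $k+1$.
\end{proof}

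We write $X=\Oo(\theta)$ if $\|X\1_{G_1}\|_m\le C\Lambda(z)^C\theta$ for every $m<\infty$, without the factor $\Lambda(z)^C$ when $X$ does not depend on $z$. Such bounds can be multiplied, by H\"older's inequality, and integrated against $\mu$, by Minkowski's inequality.

A \emph{weight} is a family $w$ in which $w_j$ is a deterministic function of $(u_j,v_j)$ with all moments finite. When a statement involves an arbitrary weight, its $\Oo$-bound carries the further factor $\max_j\|w_j\|_{m'}$, with $m'$ depending only on $m$ and $B$. The letter $a$ denotes an arbitrary deterministic matrix with $|a|\le1$.

\begin{definition}
A family $e$ is \emph{spread} if $[e]_{(\kappa)}=\Oo(\eps)$ for some $\kappa>0$ depending only on $B$. It is \emph{weakly small} if $\av_j\langle w_j,e_j\rangle=\Oo(\eps^2)$ for every weight $w$ of the same shape as $e$.
\end{definition}

The next lemma takes the place of clipping.

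\begin{lemma}\label{lem weights}
If $e$ is spread and $w$ is a weight, then $\big(|w_j|(|e_j|\wedge1)\big)_j$ is spread.
\end{lemma}

\begin{proof}
Let $X=[e]_{(\kappa)}/\eps=\Oo(1)$. For any decomposition of $e$ we have $[|e|\wedge1]_{2+\kappa}\le[e']_{2+\kappa}+[e'']_2^{2/(2+\kappa)}$. Hence
\[
[|e|\wedge1]_{2+\kappa}\le\eps X+(\eps^{1+\kappa}X)^{2/(2+\kappa)}=\Oo(\eps).
\]
By H\"older's inequality, the product with $|w|$ is $\Oo(\eps)$ in the norm $[\cdot]_{2+\kappa/2}$.
\end{proof}

Both passes have the form
\[
y^l=y^{l-1}+\frac1N\sum_{l(j)=l}(v_j+\beta_j)\phi_j,\qquad s_j=(u_j+\alpha_j)^\top y^{(j)},
\]
with an expectation around the sum in the averaged system. In the forward pass $(y,s,\phi)=(h,p,\rho(p))$. In the backward pass $(y,s,\phi)=(b,q,\rho'(p)^*q)$, after reversing the layers and exchanging $(u,\alpha)$ with $(v,\beta)$.

\begin{lemma}[One pass]\label{lem pass}
Fix a training step and one of its passes. Assume that
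\begin{enumerate}[a)]
\item $\delta\alpha$ and $\delta\beta$ are spread and weakly small;
\item $\delta y^0=\Oo(\eps)$ and $\langle a,\delta y^0\rangle=\Oo(\eps^2)$;
\item $|\delta\phi_j|\le B|\delta s_j|+|e_j|$ for a spread family $e$.
\end{enumerate}
Then $\max_l|\delta y^l|=\Oo(\eps)$, and $\delta s$ and $\delta\phi$ are spread. Assume further that
\begin{enumerate}[a)]
\setcounter{enumi}{3}
\item $(\delta\phi_j-g_j\delta s_j)_j$ is weakly small, for a weight $g$ of linear maps with $\|g_j\|_\op\le B$.
\end{enumerate}
Then $\langle a,\delta y^l\rangle=\Oo(\eps^2)$ for each $l$, and $(\delta y^{(j)})_j$, $\delta s$ and $\delta\phi$ are weakly small.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We start with the estimate in norm. Subtracting the two systems gives
\begin{equation}\label{eq dy}
\delta y^l=\delta y^0+\Xi^l+\frac1N\sum_{l(i)\le l}\big((v_i+\hat\beta_i)\delta\phi_i+\delta\beta_i\,\phi_i\big),
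\end{equation}
where $\Xi^l:=\frac1N\sum_{l(i)\le l}\big((v_i+\beta_i)\phi_i-\EE[(v_i+\beta_i)\phi_i]\big)$. By \eqref{eq subg} and \eqref{eq burk}, and because $u_j$ is independent of $\Xi^{(j)}$,
\begin{equation}\label{eq xi}
\max_l|\Xi^l|=\Oo(\eps),\qquad u_j^\top\Xi^{(j)}=\Oo(\eps),\qquad \langle a,\Xi^l\rangle=\Oo(N^{-1/2}).
\end{equation}
These three bounds hold even without the indicator of $G_1$.

The path $\pi^l:=\delta y^0+\frac1N\sum_{l(i)\le l}\delta\beta_i\phi_i$ has $\var(\pi)\le|\delta y^0|+[\delta\beta]_2[\phi]_2=\Oo(\eps)$, and
\[
\delta s_j=(T_{\hat\alpha,\hat\beta}\delta\phi)_j+(u_j+\hat\alpha_j)^\top(\Xi+\pi)^{(j)}+\delta\alpha_j^\top y^{(j)}.
\]
The last two terms are $\Oo(\eps)$ in $[\cdot]_2$, by \eqref{eq xi}, Lemma~\ref{lem event} ii) and Lemma~\ref{lem apriori}. Hypothesis c) and Lemma~\ref{lem event} iii) now give $[\delta\phi]_2=\Oo(\eps)$. Moving the terms $\hat\beta_i\delta\phi_i$ into $\pi$, we can rewrite \eqref{eq dy} as
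\begin{equation}\label{eq three}
\delta y^l=\Xi^l+\frac1N\sum_{l(i)\le l}v_i\,\delta\phi_i+\tilde\pi^l,\qquad \var(\tilde\pi)=\Oo(\eps).
\end{equation}
By \eqref{eq xi} and Lemma~\ref{lem event} i) and ii), $\max_l|\delta y^l|=\Oo(\eps)$ and $(u_j^\top\delta y^{(j)})_j$ is spread. Since
\[
\delta s_j=u_j^\top\delta y^{(j)}+\alpha_j^\top\delta y^{(j)}+\delta\alpha_j^\top\hat y^{(j)}
\]
and $[\alpha]_4=\Oo(1)$, the family $\delta s$ is spread. By c), so is $\delta\phi$.

\textbf{Step 2.} Let $\zeta_j=u_jw_j$ or $\zeta_j=w_j$ for a weight $w$. We claim that
\begin{equation}\label{eq decouple}
\av_j\langle\zeta_j,\delta y^{(j)}\rangle=\av_j\langle\EE\zeta_j,\delta y^{(j)}\rangle+\Oo(\eps^2).
\end{equation}
Put $Z^l:=\frac1N\sum_{l(j)>l}(\zeta_j-\EE\zeta_j)$. As in \eqref{eq xi}, $\max_l|Z^l|=\Oo(\eps)$. Also $v_i^\top Z^{l(i)}=\Oo(\eps)$, because $v_i$ is independent of $Z^{l(i)}$. Inserting \eqref{eq three} and changing the order of summation, the difference between the two averages in \eqref{eq decouple} becomes
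\[
\av_j\langle\zeta_j-\EE\zeta_j,\Xi^{(j)}\rangle+\av_i\langle v_i^\top Z^{l(i)},\delta\phi_i\rangle+\Big(\langle Z^0,\tilde\pi^0\rangle+\sum_{l\ge1}\langle Z^l,\tilde\pi^l-\tilde\pi^{l-1}\rangle\Big).
\]
With the units ordered by layer, the first term is an average of martingale differences whose moments are of order $\eps$. By \eqref{eq burk} it is $\Oo(\eps N^{-1/2})$. The second term is $\Oo(\eps^2)$ by the Cauchy--Schwarz inequality. The third is at most $\max_l|Z^l|\var(\tilde\pi)=\Oo(\eps^2)$. This proves \eqref{eq decouple}.

\textbf{Step 3.} For any weight $w$,
\[
\langle w_j,\delta s_j\rangle=\langle(u_j+\alpha_j)w_j,\delta y^{(j)}\rangle+\langle y^{(j)}w_j^\top,\delta\alpha_j\rangle+\langle w_j,\delta\alpha_j^\top\delta y^{(j)}\rangle.
\]
The average of the second term is $\Oo(\eps^2)$ by a). That of the third is at most $[w]_2[\delta\alpha]_2\max_l|\delta y^l|=\Oo(\eps^2)$. So \eqref{eq decouple} yields
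\begin{equation}\label{eq weak s}
\av_j\langle w_j,\delta s_j\rangle=\av_j\big\langle\EE[(u_j+\alpha_j)w_j],\delta y^{(j)}\big\rangle+\Oo(\eps^2).
\end{equation}
Now pair \eqref{eq dy} with $a$, and write $\hat\beta=\beta+\delta\beta$. The terms $\delta y^0$, $\Xi^l$, $\delta\beta_i\phi_i$ and $\delta\beta_i\delta\phi_i$ contribute $\Oo(\eps^2)$, by b), \eqref{eq xi}, a) and the Cauchy--Schwarz inequality respectively. Applying d) to the remaining term gives
\[
\langle a,\delta y^l\rangle=\av_i\langle w_i,\delta s_i\rangle+\Oo(\eps^2),\qquad w_i:=\1_{\{l(i)\le l\}}\,g_i^*\big((v_i+\beta_i)^\top a\big).
\]
For this weight, \eqref{eq subg} gives $|\EE[(u_i+\alpha_i)w_i]|\le C$, with no factor $\Lambda(z)$. By \eqref{eq weak s}, the numbers $\chi_l:=\sup_a\|\langle a,\delta y^l\rangle\1_{G_1}\|_m$ therefore satisfy
\[
\chi_l\le C\Lambda(z)^C\eps^2+\frac CL\sum_{l'<l}\chi_{l'}.
\]
Gronwall's lemma gives $\langle a,\delta y^l\rangle=\Oo(\eps^2)$. The three claims of weak smallness now follow from \eqref{eq decouple}, \eqref{eq weak s} and d).
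\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop sampling}]
We show by induction on $k$ that $\delta\alpha_k,\delta\beta_k$ are spread and weakly small, and that
\begin{equation}\label{eq induction}
|\delta W_k|+|\delta R_k|=\Oo(\eps),\qquad |\delta W_k^\top a|+|\delta R_k^\top a|=\Oo(\eps^2).
\end{equation}
All these differences vanish at $k=0$. Assume the claim at step $k$ and drop the index.

\textbf{Step 1.} In the forward pass, hypothesis b) of Lemma~\ref{lem pass} follows from $\delta h^0=\delta W x$, and c) holds with $e=0$. So $\delta p$ is spread. Moreover,
\[
|\rho(\hat p_j)-\rho(p_j)-\rho'(p_j)\delta p_j|\le C|\delta p_j|(|\delta p_j|\wedge1).
\]
For any weight $w$, Lemma~\ref{lem weights} gives
\begin{equation}\label{eq quadratic}
\av_j|w_j||\delta p_j|(|\delta p_j|\wedge1)\le[\delta p]_2\,\big[|w|(|\delta p|\wedge1)\big]_2=\Oo(\eps^2).
\end{equation}
Thus d) holds with $g_j=\rho'(p_j)$. Now
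\[
\delta f=R^\top\delta h^L+\delta R^\top h^L+\delta R^\top\delta h^L.
\]
For the first term we apply $\langle a,\delta h^L\rangle=\Oo(\eps^2)$ to the columns of $R$, sum the squares and use $|R|\le C$. For the other two we use \eqref{eq induction}. Hence $\delta f=\Oo(\eps^2)$, which is the assertion of the proposition at step $k$. It follows that $\delta r=\Oo(\eps^2)$.

\textbf{Step 2.} In the backward pass, b) follows from $\delta b^L=\hat R\,\delta r+\delta R\,r$. Hypothesis c) holds with $e_j=C|q_j|(|\delta p_j|\wedge1)$, which is spread by Lemma~\ref{lem weights}. So $\delta q$ is spread. With $g_j=\rho'(p_j)^*$ we have
\[
\big|\delta\phi_j-g_j\delta q_j-(\rho''(p_j)\delta p_j)^*q_j\big|\le C\big(|q_j||\delta p_j|+|\delta q_j|\big)(|\delta p_j|\wedge1).
\]
The right-hand side is handled as in \eqref{eq quadratic}. The family $(\rho''(p_j)\delta p_j)^*q_j$ is weakly small because $\delta p$ is. Thus d) holds.

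\textbf{Step 3.} By \eqref{eq updates}, the increments of $\delta\alpha_j$ and $\delta\beta_j$ are $-\eta$ times the $\mu$-integral of
\[
y^{(j)}\delta\phi_j^\top+\delta y^{(j)}\phi_j^\top+\delta y^{(j)}\delta\phi_j^\top,
\]
where $y$ belongs to one pass and $\phi$ to the other. This expression is bounded by $C\Lambda|\delta\phi_j|+|\phi_j|\max_l|\delta y^l|$, so it is spread. Its first two terms are weakly small by Lemma~\ref{lem pass}. The third is weakly small because it is $\Oo(\eps^2)$ in $[\cdot]_2$. Finally, the increments of $\delta W$ and $\delta R$ are
\[
-\eta\int\delta b^0x^\top d\mu\qquad\text{and}\qquad-\eta\int(\delta h^Lr^\top+\hat h^L\delta r^\top)\,d\mu.
\]
Both satisfy the bounds in \eqref{eq induction}, by Steps 1 and 2. This closes the induction.
\end{proof}

\subsection{The embedding error}\label{sec embedding}

We return to random embeddings, with $\Lambda$ and $G_0$ as in \eqref{eq envelope}.

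\begin{proposition}\label{prop embedding}
Under Assumption~\ref{as main}, $\|(f_k^{L,D}-f_k^L)\1_{G_0}\|_{L^m(\PP\otimes\mu)}\le CD^{-1/2}$. Under the assumptions of Theorem~\ref{thm ensemble} there is a function $\mathfrak m_k$ of $\Gamma$ and $z$, with $\EE\mathfrak m_k(z)=0$, such that
\[
\|\mathfrak m_k\|_{L^m(\PP\otimes\mu)}\le CD^{-1/2},\qquad \|(f_k^{L,D}-f_k^L-\mathfrak m_k)\1_{G_0}\|_{L^m(\PP\otimes\mu)}\le CD^{-1}.
\]
\end{proposition}

Let $\Theta$ be any deterministic matrix with $d$ columns. To each of its rows attach one row of $u$ and one row of $v$, with independent entries as in Assumption~\ref{as main} iv). Let $F(\Theta)$ be the output $f_k(z)$ of the averaged system with $W_0=\Theta W_*$ and $R_0=\Theta R_*$.

We use two versions of $F$. For the second claim of the proposition we keep the true losses. For the first we \emph{freeze} the residuals, that is, we replace $\nabla\ell_z(f_k)$ by $\nabla\ell_z(f_k^L(z))$ at every step. In both versions $F(I_d)=f_k^L$ when the attached weights are Gaussian, and Lemma~\ref{lem regularity} ii) provides the derivatives used below. A semicolon denotes vertical stacking of matrices.

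\begin{lemma}[Adding rows]\label{lem rows}
There is a quadratic map $\mathfrak q$ on $\er^d$, depending on $\Theta$ and its attached weights, with the following property. For every matrix $\Psi$ with rows $\psi_i$, whatever the law of the weights attached to it,
\[
F(\Theta;t\Psi)=F(\Theta)+t^2\sum_i\mathfrak q(\psi_i)+o(t^2)\qquad\text{as }t\to0.
\]
\end{lemma}

\begin{proof}
Mark the old rows by $\circ$ and the new rows by $+$, and let $\mathcal F=\sigma(u^\circ,v^\circ)$. The two groups interact only through
\[
p=(u^\circ+\alpha^\circ)^\top h^\circ+(u^++\alpha^+)^\top h^+,\qquad f=(R^\circ)^\top h^\circ+(R^+)^\top h^+,
\]
and the analogous formula for $q$. Dots denote $t$-derivatives at $t=0$. Each claim below is proved by induction along the order in which \eqref{eq passes}--\eqref{eq updates} are computed.

\textbf{Step 1.} For $\mathcal F$-measurable $X$ we have $\EE[u^+X]=\EE[v^+X]=0$. Hence at $t=0$ the quantities $h^+,b^+,\alpha^+,\beta^+,W^+,R^+$ vanish, and all the others are those of the system for $\Theta$ alone. From now on undotted symbols denote these values.

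\textbf{Step 2.} At first order:
\begin{enumerate}[i)]
\item $\dot h^\circ,\dot b^\circ,\dot W^\circ,\dot R^\circ,\dot f,\dot r$ vanish;
\item row $i$ of each of $\dot h^+,\dot b^+,\dot W^+,\dot R^+,\dot\alpha^+,\dot\beta^+$ is a linear function of $\psi_i$;
\item each of $\dot p,\dot q,\dot\alpha^\circ,\dot\beta^\circ$ is a sum over $i$ of a bilinear function of $\psi_i$ and the row $(u_i^+,v_i^+)$.
\end{enumerate}
These linear and bilinear functions are $\mathcal F$-measurable. They do not depend on $i$, on $\Psi$, or on the law of the new weights.

Indeed, $\dot p=(\dot\alpha^\circ)^\top h^\circ+(u^+)^\top\dot h^+$ has the form iii). The increment of $\dot h^\circ$ is the expectation of an expression linear in $(u^+,v^+)$, so it vanishes. The increment of row $i$ of $\dot h^+$ is
\[
\tfrac1L\EE\big[v_i^+(\rho'(p)\dot p)+\dot\beta_i^+\rho(p)\big].
\]
Only the $i$th summand of $\dot p$ contributes here, and the law of the new weights enters only through $\sigma_v^2$. The increments of $\dot\beta^+$ and $\dot\beta^\circ$ are $-\eta\int\dot b^+\rho(p)^\top d\mu$ and $-\eta\int b^\circ(\rho'(p)\dot p)^\top d\mu$, of the forms ii) and iii). The equations for $q,b,\alpha$ have the same structure. The boundary conditions and the updates of $W,R$ act linearly, row by row.

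\textbf{Step 3.} Differentiate twice the equations for $p,q,f,r$ and the old rows, and take conditional expectations given $\mathcal F$. The terms $(u^+)^\top\ddot h^+$ and $(v^+)^\top\ddot b^+$ disappear. What remains is a closed linear recursion for the conditional expectations of the second derivatives. Its initial data are zero, and its coefficients come from the system for $\Theta$. Its source terms are linear in
\[
(\dot\alpha^+)^\top\dot h^+,\quad(\dot\beta^+)^\top\dot b^+,\quad(\dot R^+)^\top\dot h^+\quad\text{and}\quad\EE[X\otimes Y\mid\mathcal F],\ \ X,Y\in\{\dot p,\dot q,\dot\alpha^\circ,\dot\beta^\circ\}.
\]
By Step 2 and the independence of the rows, each of these is a sum over $i$ of one fixed quadratic function of $\psi_i$. The same is therefore true of $\ddot f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop embedding}]
\textbf{Step 1.} Attach Gaussian weights to all multiples of $I=I_d$. Multiplying a block of rows with Gaussian weights by an orthogonal matrix does not change $F$, since the weights can be rotated with it. Zero rows can be deleted by Lemma~\ref{lem rows}. Hence
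\[
F(\Theta;sI;tI)=F\big(\Theta;\sqrt{s^2+t^2}\,I\big).
\]
Let $\Gamma_{\le i}$ consist of the first $i$ rows of $\Gamma$, and put $\Theta_i:=(\Gamma_{\le i-1};\sqrt{1-i/D}\,I)$. Telescoping gives
\[
F(\Gamma)-F(I)=\sum_{i=1}^D\Big(F(\Theta_i;D^{-1/2}\gamma_i)-F(\Theta_i;D^{-1/2}I)\Big).
\]
Let $\mathfrak q_i$ be the quadratic map of $\Theta_i$, and let $e_1,\dots,e_d$ be the rows of $I$. By Lemma~\ref{lem rows}, the $i$th summand equals $D^{-1}X_i+Y_i$, where
\[
X_i:=\mathfrak q_i(\gamma_i)-\sum_{j=1}^d\mathfrak q_i(e_j)
\]
and $Y_i$ is a difference of two third-order Taylor remainders. The row $\gamma_i$ is centred with identity covariance, so $\EE[X_i\mid\Gamma_{\le i-1}]=0$.

Let $\lambda_i(z)$ be the sum of $1+|\gamma_iW_*x|+|\gamma_iR_*|$ and its $L^8(\mu)$ norm. All $\PP$-moments of $\lambda_i(z)$ and $\Lambda(z)$ are bounded uniformly in $z$. Let $G_0^i\supset G_0$ be the event in \eqref{eq envelope} formed with $\Gamma_{\le i}$ in place of $\Gamma$. Lemma~\ref{lem regularity} ii) gives
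\[
|X_i|\le C\Lambda^C\lambda_i^2\ \text{ on }G_0^{i-1},\qquad |Y_i|\le C\Lambda^C\lambda_i^3D^{-3/2}\ \text{ on }G_0.
\]
For the first bound, apply that lemma to a small multiple of the direction and use homogeneity. The direction $I$ has size $|W_*x|+|R_*|\le C$, whatever the value of $d$.

The sum $\mathfrak m:=D^{-1}\sum_iX_i\1_{G_0^{i-1}}$ is the final value of a martingale, so $\|\mathfrak m(z)\|_m\le CD^{-1/2}$ by \eqref{eq burk}. On $G_0$ we have $F(\Gamma)-F(I)=\mathfrak m+\sum_iY_i$. Therefore
\begin{equation}\label{eq frozen}
\|(F(\Gamma)-F(I))\1_{G_0}\|_{L^m(\PP\otimes\mu)}\le CD^{-1/2}.
\end{equation}

\textbf{Step 2.} Take the frozen version of $F$. On $G_0$, Corollary~\ref{cor stability} and the Lipschitz continuity of $\nabla\ell_z$ give
\[
\|f_k^{L,D}-F(\Gamma)\|_{L^m(\mu)}\le C\sum_{k'<k}\|f_{k'}^{L,D}-f_{k'}^L\|_{L^{8m}(\mu)}.
\]
Together with \eqref{eq frozen}, this proves the first claim by induction on $k$, for all $m$ at once.

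\textbf{Step 3.} Under the assumptions of Theorem~\ref{thm ensemble}, take the version with the true losses, so that $F(\Gamma)=f_k^{L,D}$. Expand one order further. The function $t\mapsto F(\Theta_i;tI)$ is even, by orthogonal invariance, and so has no cubic term. The cubic term of $F(\Theta_i;t\gamma_i)$ is odd in $\gamma_i$, hence conditionally centred. We add it to the $i$th increment of $\mathfrak m$, again with the factor $\1_{G_0^{i-1}}$. Each of the $D$ remainders is now at most $C\Lambda^C\lambda_i^4D^{-2}$ on $G_0$. This proves the second claim.
\end{proof}

\subsection{The depth error and proofs of Theorems~\ref{thm upper} and~\ref{thm ensemble}}\label{sec conclusion}

\begin{proposition}\label{prop depth}
Under Assumption~\ref{as main}, $\|f_k^L-f_k\|_{L^m(\mu)}\le C/L$.
\end{proposition}

\begin{proof}
The embeddings $W_*,R_*$ have a constant envelope. By Lemma~\ref{lem regularity} i) and \eqref{eq subg}, the paths $h_k(s,z)$ and $b_k(s,z)$ of the limit are bounded and Lipschitz in $s$, uniformly in $z$.

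Given a deterministic history $(h_k(z),b_k(z))_{k,z}$ at one depth, the formulae \eqref{eq passes}--\eqref{eq updates} define $\alpha_k,\beta_k,p_k,q_k$ as functions of $(u,v)$. By induction on $k$ and H\"older's inequality, these are Lipschitz in the history on bounded sets, from the supremum norm to every $L^m$. By \eqref{eq subg}, the two drifts are Lipschitz in the history as well.

It follows that $h_k(l/L)$ and $b_k(l/L)$ solve the $L$-layer averaged system with forcing terms of size at most $CL^{-2}$ per layer. Corollary~\ref{cor stability} gives
\[
\|f_k-f_k^L\|_{L^m(\mu)}\le\frac CL+C\sum_{k'<k}\|f_{k'}-f_{k'}^L\|_{L^{8m}(\mu)},
\]
and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm upper}]
Let $D\le N$ and $G:=G_0\cap G_1$. Apply Proposition~\ref{prop sampling} conditionally on $\Gamma$, and insert it in \eqref{eq split} together with Propositions~\ref{prop embedding} and~\ref{prop depth}. Since $N^{-1/2}\le D^{-1/2}$, both moment bounds follow. They give $\Err\le C\Delta+\PP(G^c)\le C\Delta$. If $D>N$, then $\Err\le1\le\Delta$.
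\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm ensemble}]
We may assume $D\le N$. Note that $N^{-1/2}\le D/N+1/D$. On its event $G$, each network therefore has error $\mathfrak m_k$ plus a remainder of order $1/L+D/N+1/D$ in $L^2(\PP\otimes\mu)$. The $Q$ copies of $\mathfrak m_k$ are independent and centred, so their mean has norm at most $C(QD)^{-1/2}$. The probability that one of the $Q$ events fails is at most $CQe^{-c\sqrt D}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm lower}}\label{sec lower}

Here constants may depend on $\rho$ and $\eta$. The first gradient step will reveal the terms $D/N$ and $D^{-1/2}$, and the second the term $1/L$.

\paragraph{Step 1.} Since $R_0=0$, the first update changes only the readout, to $\eta h^L$. Let $X_l:=|\hat h_0^l|^2$. Then $\hat f_1=\eta X_L$ and $f_1=\eta$. We claim that
\begin{equation}\label{eq lower one}
\EE[1\wedge|X_L-1|]\ge c\min(1,D/N+D^{-1/2}).
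\end{equation}
As $DX_0$ is $\chi^2_D$, the event $\{X_0\ge1+D^{-1/2}\}$ has probability at least $c$ for all $D$. Condition on a value of $\hat h_0^0$ in this event, and assume first that $D\ge5$.

Given the earlier layers and the $u_j$ of layer $l$, the increment of $\hat h_0$ is $\mathcal N(0,s_l^2I_D)$. Here
\[
s_l^2=N^{-2}\sum_{l(j)=l}\rho\big(\sqrt{X_{l-1}}\,g_j\big)^2,
\]
and the $g_j$ are independent standard normal variables, independent of the earlier layers. A non-central $\chi^2_D$ variable with parameter $\lambda$ has inverse mean $\EE(D-2+2\Pi)^{-1}$, where $\Pi$ is Poisson with mean $\lambda/2$. The identity
\[
1=(D-4)\,\EE(D-4+2\Pi)^{-1}+\lambda\,\EE(D-2+2\Pi)^{-1}
\]
shows that this is at most $(D-4+\lambda)^{-1}$. The conditional mean of $Y_l:=1/X_l$ is therefore at most $(X_{l-1}+(D-4)s_l^2)^{-1}$. In particular $Y$ is a supermartingale, with $Y_0\le1-\frac12D^{-1/2}$.

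Suppose $X_{l-1}\in[\frac12,2]$. By the monotonicity of $\rho$ and the Paley--Zygmund inequality, $s_l^2\ge c/(NL)$ with conditional probability at least $c$. So $Y$ decreases in conditional mean by at least $c\min(1,D/N)/L$ at this layer.

There are now two cases. If $\PP(X_l>2)\ge\frac14$ for some $l$, the supermartingale property gives $\EE(1-Y_L)^+\ge\frac18$. Otherwise $\PP(X_l\in[\frac12,2])\ge\frac14$ for every $l$, because $\PP(Y_l>2)\le\frac12$ by Markov's inequality. Summing the decrements then gives
\[
\EE[1-Y_L]\ge\tfrac12D^{-1/2}+c\min(1,D/N).
\]
Since $(1-Y_L)^+\le1\wedge|X_L-1|$, we obtain \eqref{eq lower one} in both cases.

For $D\le4$, Gronwall's lemma gives $\EE|\hat h_0^L-\hat h_0^0|^2\le C/N$, so \eqref{eq lower one} holds for large $N$. Only finitely many shapes remain, and for each of them $X_L\ne1$ almost surely.

\paragraph{Step 2.} Consider the averaged systems c) and d), in dimension one. At step $1$ we have $h\equiv1$ and $b\equiv-\eta(1-\eta)$. With $\theta:=\eta^2(1-\eta)$, the second update gives
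\[
\alpha_2=\theta\rho'(u)v,\qquad\beta_2=\theta\rho(u),\qquad W_2=1+\theta,\qquad R_2=\eta(2-\eta).
\]
Thus $f_2=R_2\,y(1)$, where $y'=\Phi(y)$, $y(0)=1+\theta$ and
\[
\Phi(y):=\EE\big[(v+\theta\rho(u))\,\rho\big((u+\theta\rho'(u)v)y\big)\big].
\]
Likewise $f_2^L=R_2\,y^L$, where $(y^l)$ is the Euler scheme for this equation with step $1/L$.

As $\theta\to0$ we have $\Phi=\theta\Phi_1+O(\theta^2)$ in $C^1([1,2])$, with $\Phi_1(y)=\EE[\rho(u)\rho(uy)+y\rho'(u)\rho'(uy)]$. Using Gaussian integration by parts for the derivative,
\[
\Phi_1(1)=\EE[\rho(u)^2+\rho'(u)^2]>0,\qquad \Phi_1'(1)=\EE[u\rho(u)\rho'(u)]+\tfrac12\EE[(1+u^2)\rho'(u)^2]>0.
\]
Fix $\eta$ small. Then both trajectories stay in an interval on which $\Phi\ge c$ and $\Phi'\ge c$, so that $y''\ge c^2$. By induction, $e_l:=y(l/L)-y^l$ is non-negative and $e_{l+1}\ge e_l+c^2/(2L^2)$. Hence $f_2-f_2^L\ge c/L$.

\paragraph{Step 3.} Let $\omega:=D/N+D^{-1/2}$. Step 1 gives $\Err\ge c\min(1,\omega)$, which suffices if $\omega\ge1$. If $\omega<1$, then Step 2 and the bound on $\hat f_2-f_2^L$ in Theorem~\ref{thm upper} give $c/L\le\Err+C\omega\le C\Err$. Thus $\Delta=1/L+\omega\le C\Err$. \qed

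\appendix

\section{Bounds and regularity for the averaged system}\label{app regularity}

We consider the averaged system in any dimension, with weights $(u,v)$ as in Assumption~\ref{as main}, and allow two perturbations. The residual is $r_k=\varphi_z(f_k)+g_k(z)$, where either $\varphi_z=\nabla\ell_z$ or $\varphi_z=0$. In addition, deterministic forcing terms $\xi_k^l(z)$ and $\tilde\xi_k^l(z)$ are added to the forward and backward increments. The functions $g,\xi,\tilde\xi$ are bounded and measurable. We collect the inputs in $\iota=(W_0,R_0,g,\xi,\tilde\xi)$ and set
\[
|\iota|(z):=|W_0x|+|R_0|+\sum_k|g_k(z)|+\sum_{k,l}\big(|\xi_k^l(z)|+|\tilde\xi_k^l(z)|\big).
\]

\begin{lemma}\label{lem regularity}
Let $\Lambda$ be an envelope. The following bounds hold at every layer and step.
\begin{enumerate}[i)]
\item If $|\iota|\le\Lambda$, then
\[
\|\alpha\|_m+\|\beta\|_m+|W-W_0|+|R|\le C,\qquad |h|+|b|+|f|+|r|+\|p\|_m+\|q\|_m\le C\Lambda(z).
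\]
The unperturbed continuous-depth system has a unique solution, with the same bounds.
\item Let $1\le\nu\le4$. Suppose that $\rho$ has continuous derivatives of orders $1$ to $\nu+1$, and $\varphi_z$ of orders $1$ to $\nu$, all bounded by $B$. Suppose that $|\iota+t\iota'|\le\Lambda$ for $t\in[0,1]$, and put $\lambda:=|\iota'|+\||\iota'|\|_{L^8(\mu)}$. Then along this segment $f_k(z)$ is of class $C^\nu$ in $t$, and
\[
|\partial_t^\nu f_k(z)|\le C\Lambda(z)^C\lambda(z)^\nu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For i), suppose the first bound holds at step $k$, as it does at $k=0$. By \eqref{eq subg},
\begin{equation}\label{eq operators}
\|(u+\alpha)^\top a\|_m+\|(v+\beta)^\top a\|_m\le C|a|,\qquad |\EE[(u+\alpha)X]|+|\EE[(v+\beta)X]|\le C\|X\|_2.
\end{equation}
So both drifts are Lipschitz in their state variable and have linear growth, with constants independent of $z$. This gives well-posedness in continuous depth, and Gronwall's lemma gives the second bound. Each update is then at most $C\int\Lambda^2d\mu$ in the relevant norm. This is the first bound at step $k+1$.

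For ii), differentiation under $\EE$ and $\int d\mu$ is justified because, in fixed dimensions, all integrands and their derivatives are bounded by polynomials in $|u|+|v|$. We prove by induction on $k$ that, for $1\le i\le\nu$ and all $m$,
\begin{align}
\|\partial_t^i\alpha\|_m+\|\partial_t^i\beta\|_m+|\partial_t^i(W-W_0)|+|\partial_t^iR|&\le C\|\lambda\|_{L^8(\mu)}^i,\label{eq der par}\\
|\partial_t^ih|+|\partial_t^ib|+|\partial_t^if|+|\partial_t^ir|+\|\partial_t^ip\|_m+\|\partial_t^iq\|_m&\le C\Lambda(z)^C\lambda(z)^i.\label{eq der state}
\end{align}
Note that $\|\lambda\|_{L^8(\mu)}\le2\lambda(z)$, and that \eqref{eq der par} holds at $k=0$.

Assume \eqref{eq der par} at step $k$, and argue by a second induction on $i$. In the $i$th derivative of the forward drift, the only term containing $\partial_t^ih$ is
\[
\EE\big[(v+\beta)\,\rho'(p)\big((u+\alpha)^\top\partial_t^ih\big)\big].
\]
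By \eqref{eq operators} it is at most $C|\partial_t^ih|$, with $C$ independent of $z$. Every other term is a product of derivatives that are already bounded, of total order $i$. By \eqref{eq operators} and H\"older's inequality it is at most $C\Lambda^C\lambda^i$. Gronwall's lemma bounds $\partial_t^ih$, and hence the derivatives of $p,f,r$.

In the backward drift, the only term containing $\partial_t^ib$ is $\EE[(u+\alpha)\rho'(p)^*((v+\beta)^\top\partial_t^ib)]$, and the same argument applies. This proves \eqref{eq der state}. Finally, differentiating \eqref{eq updates} and using $\int\Lambda^C\lambda^id\mu\le C\|\lambda\|_{L^8(\mu)}^i$ gives \eqref{eq der par} at step $k+1$.
\end{proof}

\begin{corollary}\label{cor stability}
Consider two solutions with the same initial embeddings and law of weights, whose inputs are bounded by an envelope. Let $r$ and $\tilde r$ be their residuals. Suppose that the first is unforced and that the total forcing of the second is at most $\tau$ for every $z$. Then their outputs satisfy
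\[
\|f_k-\tilde f_k\|_{L^m(\mu)}\le C\Big(\tau+\sum_{k'<k}\|r_{k'}-\tilde r_{k'}\|_{L^{8m}(\mu)}\Big).
\]
\end{corollary}

\begin{proof}
Each solution also solves the system with $\varphi_z=0$ and with $g$ equal to its own residual, which is at most $C\Lambda$. The output at step $k$ involves only $g_{k'}$ with $k'<k$. Interpolate linearly between the two inputs, apply Lemma~\ref{lem regularity} ii) with $\nu=1$, and use H\"older's inequality.
\end{proof}

\section{Random matrix estimates}\label{app matrices}

\begin{proof}[Proof of Lemma~\ref{lem event}]
We may assume that $N$ exceeds a constant, since otherwise $G_1=\emptyset$ will do. An \emph{interval} is the set of units in some consecutive layers, and $\#I$ is its cardinality. Partition the layers into at most $1/\eps$ intervals, called \emph{blocks}, each of between $\lceil\eps L\rceil$ and $2\lceil\eps L\rceil-1$ layers. Every block $J$ has $\#J\ge\eps N$, and either is a single layer or has $\#J\le4\eps N$.

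\textbf{Step 1.} We define $G_1$ by three properties, required for each of the boundedly many columns of the weights. In this step we may thus take $n=1$. Let $U_I$ and $V_I$ be the matrices with rows $u_j^\top$ and $v_j^\top$, $j\in I$, and omit the index when $I$ contains all units. The properties are:
\begin{enumerate}[(P1)]
\item $\|U\|_\op+\|V\|_\op\le C\sqrt N$.
\item $\|U_JV_I^\top\|_\op\le C\sqrt N\big(\sqrt{\#I+\#J}+N^{1/4}\big)$ for all intervals $I,J$.
\item For each block $J$ and each $|a|\le1$, both $U_Ja$ and $V_Ja$ can be written as $e'+e''$ with $\sum_j|e_j'|^4\le C\#J$ and $\sum_j|e_j''|^2\le C\eps\#J$.
\end{enumerate}
An $N\times D$ matrix with independent centred sub-Gaussian entries has norm at most $C(\sqrt N+\sqrt D+t)$ with probability $1-2e^{-t^2}$ \citep[Theorem 4.4.5]{vershynin}. This gives (P1).

For (P2), condition on $V$. For unit vectors $a,a'$, the variable $a^\top U_JV_I^\top a'$ is sub-Gaussian with norm at most $C\|V\|_\op$. Take a union bound over $\frac14$-nets, with at most $9^{\#I+\#J}$ pairs of points, and over at most $N^4$ pairs of intervals. The failure probability is at most $Ce^{-c\sqrt N}$.

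For (P3), fix a unit vector $a$. Let $e_j'$ be $u_j^\top a$ if $|u_j^\top a|\le\eps^{-1/8}$ and zero otherwise, and let $e_j''$ be the rest. Then $\EE|e_j'|^4\le C$ and $|e_j'|^4\le\eps^{-1/2}$. By Hoeffding's inequality, the first bound fails with probability at most $e^{-8\eps\#J}$. The sub-Gaussian tail gives $\EE e^{c|e_j''|^2}\le1+C\eps$. By Chernoff's inequality, the second bound also fails with probability at most $e^{-8\eps\#J}$, for large $C$.

Now $\eps\#J\ge\eps^2N=\max(D,\sqrt N)$. We can therefore take a union bound over all blocks and over a $\frac12$-net of the sphere with at most $5^D$ points. The unit ball lies in twice the convex hull of this net, and the set of vectors admitting the decomposition is convex. Hence (P3) also fails with probability at most $Ce^{-c\sqrt N}$.

The three properties are symmetric in $u$ and $v$ and under reversal of the layers. Part i) of the lemma follows from (P1).

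\textbf{Step 2.} Let $T^I$ be the restriction of $T$ to rows and columns in an interval $I$. It vanishes if $I$ is a single layer. Otherwise cut $I$ into consecutive intervals $I_1,I_2$, each with at most two thirds of its layers. The off-diagonal block is controlled by (P2), so
\[
\|T^I\|_\op\le\max\big(\|T^{I_1}\|_\op,\|T^{I_2}\|_\op\big)+C\big(\sqrt{\#I/N}+N^{-1/4}\big).
\]
Iterating at most $C\log N$ times yields
\begin{equation}\label{eq TI}
\|T^I\|_\op\le C\big(\sqrt{\#I/N}+N^{-1/8}\big).
\end{equation}

Given one matrix $a_J$ for each block, and writing $J(j)$ for the block of $j$, (P3) gives
\begin{equation}\label{eq blocks}
\big[(u_j^\top a_{J(j)})_j\big]_{(1/2)}\le C\max_J|a_J|.
\end{equation}
The part of $(Te)_j$ coming from earlier blocks has this form, with $|a_J|\le C[e]_2$ by i). The part coming from the same block has operator norm at most $C\sqrt\eps$, by \eqref{eq TI} and $N^{-1/8}\le\sqrt\eps$. This proves the first bound in ii). For the second, write the path as the sum of its initial value and its jumps. Then apply \eqref{eq blocks} to each of them, using the monotonicity of the norm.

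\textbf{Step 3.} Let $[\alpha]_2+[\beta]_2\le A$ and put $\omega(I):=\frac1N\sum_{j\in I}(1+|\alpha_j|^2+|\beta_j|^2)$. The operator $T_{\alpha,\beta}-T$ is the sum of two triangular operators, with entries $\frac1N\alpha_j^\top(v_i+\beta_i)$ and $\frac1Nu_j^\top\beta_i$. By i), the first maps $e$ to a family bounded by $C_A|\alpha_j|[e]_2$. The adjoint of the second maps $e$ to a family bounded by $C|\beta_i|[e]_2$. With \eqref{eq TI} this gives
\[
\|T_{\alpha,\beta}^I\|_\op\le C_A\sqrt{\omega(I)}+CN^{-1/8}.
\]
In particular $\|T_{\alpha,\beta}\|_\op\le C_A$.

The total mass of $\omega$ is at most $1+A^2$. A greedy choice therefore cuts the layers into at most $C_A$ intervals $I_1,I_2,\dots$, each of which is a single layer or has $\omega$ so small that $B\|T_{\alpha,\beta}^{I}\|_\op\le\frac12$. The hypothesis on $e$ in iii) then implies
\[
[e\1_{I_i}]_2\le\tfrac12[e\1_{I_i}]_2+C_A\sum_{i'<i}[e\1_{I_{i'}}]_2+[e']_2.
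\]
Induction on $i$ gives $[e]_2\le C_A[e']_2$.
\end{proof}

\end{document}
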